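\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem*{egE1}{Example {\rm E1}}
\newtheorem*{egE2}{Example {\rm E2}}
\newtheorem*{egE3}{Example {\rm E3}}
\newtheorem*{egE4}{Example {\rm E4}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\CNE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
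\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\NFC}{NFC}

\title[Cremona maps of prime order and reflections]
{On planar Cremona maps of prime order and reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, up to conjugation, of the
elements of prime order of $\Bir(\P^2)$, in the form stated by de Fernex.
It includes the list of minimal pairs, the constructions in the plane, and
the parameterization of the conjugacy classes. The Geiser and Bertini
involutions and the three nonlinear families of odd order all come from one
argument: the automorphism fixes an irrational curve, and this forces it to
be a reflection in one coordinate of the anticanonical model.
\end{abstract}

\maketitle

\section*{Introduction}

The study of planar Cremona maps of finite order began with
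Bertini~\cite{Ber} and Kantor~\cite{Kan}. For prime order, modern proofs of
the classification are due to Bayle and Beauville~\cite{BB} in the case of
involutions, and to Zhang and Dolgachev~\cite{Zh} and de Fernex~\cite{dF}
in general. Beauville and Blanc~\cite{BBl} then showed that one map of order
5 in the list is linearizable. The result is also contained in the work of
Dolgachev and Iskovskikh~\cite{DI} on finite subgroups and of
Blanc~\cite{Bl} on cyclic ones.

All these proofs follow Manin~\cite{Man} and Iskovskikh~\cite{Isk} in
passing to an automorphism of a conic bundle or of a Del Pezzo surface, and
most of the work lies in the second case. There, \cite{BB} uses a lattice
argument special to involutions, and \cite{dF} adds a separate analysis for
each odd order and each degree. The paper \cite{Zh} studies the singular
quotient surface, while its appendix and \cite{DI} use conjugacy classes in
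Weyl groups.

Our aim is a simpler proof of the classification, namely of Theorem~E
of~\cite{dF}, together with its biregular counterpart (Theorem~A) and the
description of the conjugacy classes (Theorem~F). The statements are not
new. The proof is shortened in three places.

The main one is the Del Pezzo case. The order $n$ satisfies $n-1\mid 8$.
Except in degree 5, the Lefschetz formula provides an irrational fixed
curve. Such a curve is not a coordinate line of the weighted projective
space containing the surface, so it has a point with three nonzero
coordinates. A diagonal map fixing that point moves only the fourth
coordinate, and the equations of all five families follow at once. We need
no Weyl groups, no quotient surfaces, and no study of the action on
anticanonical pencils. Secondly, the reduction to the Del Pezzo case uses
one explicit nef divisor and the Hodge index theorem, in place of the
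invariant cone of curves and its extremal contractions. Thirdly, the chains
of elementary transformations of \cite{BB} and \cite{dF} are replaced by
explicit substitutions.

Several ingredients are borrowed. The use of minimal pairs and of Mori's
cone theorem follows \cite{BB,Zh,dF}, and the treatment of singular fibers
is that of~\cite{BB}. Adding the canonical class to an ample divisor up to
the nef threshold is a standard device of adjunction theory. In
Lemma~\ref{numbers}, the relation $n=kd$ is taken from~\cite{dF}, and the
trace computation appears in \cite[1.6]{Zh}. The closest precursor of our
main step is in~\cite{dF}, where the Lefschetz formula is used for $n=3$,
and where it is shown, in degree 1, that a fixed \emph{coordinate} divisor
gives a reflection. Our observation is that irrationality of the fixed
curve is enough, so that the curve need not be identified first. The normal
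form $v\mapsto f(u)/v$ is classical, and is used for instance in
\cite{Bea,Bl}.

The theorems are stated in Section~1, with the labels they carry
in~\cite{dF}. Section~2 lists the standard facts that we assume, and
Section~3 deals with reflections. Theorem~A is proved in Section~4, and
Theorems~E and~F in Section~5. The results of~\cite{dF} on quotient surfaces
and on the number of automorphisms (Theorem~B and Propositions~C and~D
there) are not needed, and we do not reprove them.

\section{The main results}

\subsection{Automorphisms of surfaces}

The ground field is $\C$. Let $\s$ be an automorphism of a smooth projective
surface $X$. The pair $(X,\s)$ is \emph{minimal} if every birational
morphism from $X$ to a smooth surface on which $\s$ descends to an
automorphism is an isomorphism.

\begin{thmA}
Let $(X,\s)$ be a minimal pair, with $K_X$ not nef and $\s$ of prime order
$n$. Then one of the following holds, where $\lambda$ denotes a primitive
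$n$-th root of unity.
\begin{enumerate}
\item[1.] $X\cong\P^2$.
\item[2.] $X$ is geometrically ruled, $\s$ preserves the ruling, and $\s$
acts nontrivially on the base or on every fiber.
\item[3.] $n=2$, $X$ is a conic bundle, $\s$ acts nontrivially on every
fiber, and $\s$ exchanges the two components of every singular fiber.
\item[4.] $n=2$, $X\cong\P^1\times\P^1$, and $\s$ exchanges the rulings.
\item[5.] $n=2$, $X$ is a Del Pezzo surface of degree $2$, and $\s$ is the
Geiser involution, that is, the involution of the double cover given by
$|-K_X|$.
\item[6.] $n=2$, $X$ is a Del Pezzo surface of degree $1$, and $\s$ is the
Bertini involution, that is, the involution of the double cover given by
$|-2K_X|$.
\item[A1.] $n=3$, $X$ is a Del Pezzo surface $x^3=F(y,z,w)$ in $\P^3$, and
$\s$ multiplies $x$ by $\lambda$.
\item[A2.] $n=3$, $X$ is a Del Pezzo surface $z^3=F(x,y,w)$ in
$\P(1,1,2,3)$, and $\s$ multiplies $z$ by $\lambda$.
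\item[A3.] $n=5$, $X$ is a Del Pezzo surface $xy^5=F(x,z,w)$ in
$\P(1,1,2,3)$, and $\s$ multiplies $y$ by $\lambda$.
\item[A4.] $n=5$, $X$ is the blowup of $\P^2$ at four points in general
position, and in suitable coordinates $\s$ is the lift of
$$\tau_0:(x,y,z)\mapsto (x(z-y),\,z(x-y),\,xz).$$
\end{enumerate}
A surface carries both an automorphism as in A2 and one as in A3 exactly
when it can be written as $x^6+xy^5+z^3+w^2=0$ in $\P(1,1,2,3)$.
\end{thmA}

\subsection{Birational transformations of the plane}

The assertions made in the following examples are part of Theorem~E.

\begin{eg}\label{dJ}
Let $C$ be an irreducible plane curve of degree $g+2\ge3$, with an ordinary
point $q$ of multiplicity $g$ and smooth elsewhere. A general line through
$q$ meets $C$ in two more points, and has a unique involution fixing both.
These involutions form a \emph{de Jonqui\`eres involution} of degree $g+2$.
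\end{eg}

Each of the next five examples consists of a prime $n$, a set
$\Sigma\subset\P^2$ of points in general position, and a linear system $W$.
The members of $W$ through a general point have exactly $n$ common points
outside $\Sigma$, and these points are permuted cyclically by a birational
map of order $n$, unique up to taking powers. We write $\Lambda_k$ for the
system of curves of degree $3k$ with multiplicity at least $k$ at each point
of $\Sigma$.

\begin{eg}[Geiser]\label{Ge}
Here $n=2$, $\Sigma$ has 7 points, and $W=\Lambda_1$.
\end{eg}

\begin{eg}[Bertini]\label{Be}
Here $n=2$, $\Sigma$ has 8 points, and $W=\Lambda_2$.
\end{eg}

\begin{egE1}
Here $n=3$, $\Sigma=\{p_1,\dots,p_6\}$, and $\Bl_\Sigma\P^2$ is as in A1.
The 15 lines through two points of $\Sigma$ and the 6 conics through five
can be grouped into nine members of $\Lambda_1$. For each $i$, one of these
consists of a conic and its tangent at $p_i$. Each of the other three
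consists of three concurrent lines. The nine cubics span a net $W$.
\end{egE1}

\begin{egE2}
Here $n=3$ and $\Bl_\Sigma\P^2$ is as in A2. The system $W\subset\Lambda_3$
is spanned by the sums of three members of $\Lambda_1$ and by one suitable
further curve $\G_w$.
\end{egE2}

\begin{egE3}
Here $n=5$ and $\Bl_\Sigma\P^2$ is as in A3. For suitable
$\G_x,\G_y\in\Lambda_1$, $\G_z\in\Lambda_2$ and $\G_w\in\Lambda_3$, the
system $W\subset\Lambda_5$ is spanned by $5\G_x$, $5\G_y$, $3\G_x+\G_z$,
$2\G_x+\G_w$ and $\G_z+\G_w$.
\end{egE3}

\begin{egE4}
The map $\tau_0$ of case A4 is birational of order 5.
\end{egE4}

\begin{thmE}
Examples \ref{dJ}--E4 define birational transformations of $\P^2$ as
described. Every element of prime order of $\Bir(\P^2)$ is conjugate to one
of them or to a linear automorphism. Transformations from different examples
are not conjugate, nor are de Jonqui\`eres involutions of different degrees.
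No transformation from Examples \ref{dJ}--E3 is conjugate to a linear
automorphism.
\end{thmE}

As in~\cite{BB,dF}, let $\NFC(\tau)$ be the isomorphism class of the
normalization of the union of the irrational curves fixed pointwise by
$\tau$. A birational map of smooth surfaces contracts only rational curves.
Hence $\NFC(\tau)$ can be computed on any smooth model, and it depends only
on the conjugacy class of the group $\langle\tau\rangle$.

\begin{thmF}
For $\tau$ ranging over any one of the examples below, $\NFC$ is a bijection
from the conjugacy classes of the groups $\langle\tau\rangle$ to the
isomorphism classes of the following smooth curves:
\begin{enumerate}
\item[1.] for de Jonqui\`eres involutions of degree $g+2$, hyperelliptic
curves of genus $g$ (elliptic curves if $g=1$);
\item[2.] for Geiser involutions, non-hyperelliptic curves of genus $3$;
\item[3.] for Bertini involutions, non-hyperelliptic curves of genus $4$
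with canonical model on a quadric cone;
\item[F1.] for Example E1, curves of genus $1$;
\item[F2.] for Example E2, curves of genus $2$;
\item[F3.] for Example E3, curves of genus $1$.
\end{enumerate}
\end{thmF}

\section{Notation and standard facts}

Surfaces are smooth, connected and projective. We write $K=K_X$, and $\chi$
is the topological Euler number. A \emph{fixed} curve is a curve fixed
pointwise. Besides the basic theory of curves and surfaces
\cite[Chapters IV and V]{Har}, we use the following four facts. Only the
last one involves an automorphism.

\begin{enumerate}
\item[(S1)] \emph{The cone theorem} \cite[Theorems 1.5 and 2.1]{Mo}. If $X$
is neither $\P^2$ nor geometrically ruled, then
$\CNE(X)=\CNE(X)_{K\ge0}+\sum\R_{\ge0}[E]$, where $E$ runs over the
$(-1)$-curves.

\item[(S2)] \emph{Rulings} \cite[III.8 and V.4]{BPV}. A smooth rational
curve of square zero is a fiber of a morphism onto a smooth curve with
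general fiber $\P^1$. Every singular fiber contains a $(-1)$-curve. A
divisor supported on a fiber has negative square unless it is a rational
multiple of the fiber. The only surface with two $\P^1$-bundle structures is
$\P^1\times\P^1$.

\item[(S3)] \emph{Del Pezzo surfaces} \cite[III.3]{Ko},
\cite[Chapter 8]{Do}. A Del Pezzo surface $X\not\cong\P^1\times\P^1$ of
degree $d=K^2$ is the blowup of $\P^2$ at $9-d$ points in general position.
If $d\le3$, then $\bigoplus_k H^0(X,-kK)=\C[x,y,z,w]/(\Phi)$, where $\Phi$
is an irreducible form of degree $N$, and the weights and $N$ are
$$(1,1,1,1;\,3),\qquad (1,1,1,2;\,4),\qquad (1,1,2,3;\,6)$$
for $d=3,2,1$ respectively. The forms that occur are exactly the
\emph{nonsingular} ones, meaning that their partial derivatives vanish
together only at the origin. They contain $w^2$ if $d\le2$, and also $z^3$
if $d=1$.

\item[(S4)] \emph{Fixed points.} An automorphism $\s$ of finite order is
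linear in suitable analytic coordinates near each fixed point. In particular
the fixed locus $X^\s$ is smooth. The Lefschetz formula states that
$\chi(X^\s)=\sum(-1)^i\operatorname{tr}(\s^*\,|\,H^i(X,\Q))$.
\end{enumerate}

Equations of Del Pezzo surfaces, including those in Theorem~A, always refer
to the models in (S3).

\section{On reflections}

\subsection{Diagonal coordinates}

Let $X$ be a Del Pezzo surface of degree $d\le3$, and let $\s\in\Aut(X)$
have prime order $n$. Then $\s$ acts on the anticanonical ring with order
$n$. In each positive degree, choose an eigenbasis of an invariant
complement to the span of the products of elements of lower degree. This
gives generators $x,y,z,w$ as in (S3) on which $\s$ acts diagonally. The
ideal $(\Phi)$ is invariant, so $\Phi$ is an eigenvector.

\begin{defi}
Let $t$ be one of the coordinates. We call $\s$ a \emph{reflection in $t$}
if it is induced by multiplying $t$ by a constant $\lambda$ and leaving the
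other three coordinates unchanged.
\end{defi}

In this case $\lambda$ is a primitive $n$-th root of unity. Indeed
$\lambda\ne1$, and $\s$ multiplies the nonzero rational function $t/s^a$ by
$\lambda$, where $a$ is the weight of $t$ and $s\ne t$ is a coordinate of
weight one.

\subsection{Reflections and fixed curves}

\begin{prop}\label{reflection}
If $\s$ fixes an irrational curve, then $\s$ is a reflection.
\end{prop}

\begin{proof}
The locus where two coordinates vanish is a weighted projective line, hence
a rational curve. So a general point $q$ of the fixed curve has at least
three nonzero coordinates. Choose three, and call the fourth $t$. Let
$\lambda_i$ be the eigenvalues of the coordinates and $a_i$ their weights.
As $\s(q)=q$, there is $\mu\in\C^*$ with $\lambda_i=\mu^{a_i}$ for the three
chosen coordinates. Dividing every $\lambda_i$ by $\mu^{a_i}$ does not
change the map on $X$, and exhibits it as a reflection in $t$.
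\end{proof}

\begin{prop}\label{mirror}
Let $\s$ be a reflection in a coordinate $t$ of weight $a$. Then $\Phi$ is a
polynomial of positive degree in $t^n$, with coefficients in the other
coordinates; in particular $na\le N$. The divisor $R=\{t=0\}$ is a smooth
connected curve, it is the only fixed curve, and $\chi(R)=-a(a-1)d$.
\end{prop}

\begin{proof}
The form $\Phi$ is an eigenvector of $t\mapsto\lambda t$. Being irreducible,
it contains a monomial without $t$. So it is invariant, and is a polynomial
in $t^n$. It involves $t$, for otherwise its partial derivatives would all
vanish on the $t$-axis.

Since $\partial\Phi/\partial t$ vanishes for $t=0$, the form $\Phi|_{t=0}$
is nonsingular, and $R$ is smooth. Since $R\in|-aK|$ is ample, it is
connected and meets every other curve. As $X^\s$ is smooth and contains $R$,
there is no other fixed curve. Adjunction gives $\chi(R)$.
\end{proof}

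\section{Proof of Theorem A}

\subsection{Reduction to Del Pezzo surfaces}

If $\s$ acts trivially on the base of a fibration, then it fixes no smooth
fiber. Otherwise its differential at a point of that fiber would be
unipotent, hence trivial, and $\s$ would be the identity by (S4). By this
remark and the last statement of (S2), we are in case 1, 2 or 4 if $X$ is
$\P^2$ or is geometrically ruled.

Assume from now on that $X$ is neither. By (S1) it contains $(-1)$-curves.
Let $E$ be any one of them. By minimality, its orbit is neither a single
curve nor a disjoint union of curves. Therefore the invariant divisor
$D_E=E+\s E+\dots+\s^{n-1}E$ satisfies
\begin{equation}\label{orbit}
D_E^2=n\Big(-1+\sum_{k=1}^{n-1}E\cdot\s^kE\Big)\ge0 .
\end{equation}

\begin{prop}
If $D_E^2=0$ for some $E$, then $(X,\s)$ is as in case 3.
\end{prop}

\begin{proof}
The sum in \eqref{orbit} equals 1. Since $E\cdot\s^kE=E\cdot\s^{n-k}E$, we
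get $n=2$ and $E\cdot\s E=1$. Contracting $\s E$ turns $E$ into a smooth
rational curve of square zero. So $D_E$ is a fiber of a fibration
$\pi:X\to B$ as in (S2), and $\s$ permutes the fibers because $D_E$ is
invariant.

Any singular fiber contains a $(-1)$-curve $E'$, and hence also the curve
$\s E'$, which meets $E'$. By \eqref{orbit} and (S2), the fiber is a
multiple of $E'+\s E'$. It equals $E'+\s E'$, as $K$ has degree $-2$ on
both.

It remains to see that $\s$ is trivial on $B$. Let $u$ be a local equation
of $E$ at the fixed point $q=E\cap\s E$, and let $s$ be a local coordinate
of $B$ at $\pi(q)$ with $\s^*s=\pm s$. Then $\s$ multiplies the unit
$\pi^*s/(u\cdot\s^*u)$ by the same sign. Evaluating at $q$ shows that the
sign is $+$.
\end{proof}

\begin{prop}\label{rank1}
If $D_E^2>0$ for every $E$, then $X$ is a Del Pezzo surface and
$\Pic(X)^\s=\Z K$.
\end{prop}

\begin{proof}
Let $H$ be any invariant ample class. Choose a $(-1)$-curve $E$ for which
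$h=H\cdot E$ is least, and put $L=H+hK$. By (S1), $L$ is nef, so $L^2\ge0$.
As $L$ is invariant, $L\cdot D_E=nL\cdot E=0$. By the Hodge index theorem,
$L$ is numerically trivial. Thus $-K$ is ample, and $H=-hK$ in $\Pic(X)$
because $X$ is rational. Finally, every invariant class is a difference of
two invariant ample classes.
\end{proof}

\subsection{The order and the degree}

We may now assume that we are in the situation of Proposition~\ref{rank1}.
Put $d=K^2$.

\begin{lem}\label{numbers}
The pair $(n,d)$ and the Euler number of $X^\s$ are given by a column of the
following table.
$$
\begin{array}{c|cccccc}
(n,d)&(2,1)&(2,2)&(3,1)&(3,3)&(5,1)&(5,5)\\ \hline
\chi(X^\s)&-5&-4&-1&0&1&2
\end{array}
$$
\end{lem}

\begin{proof}
Write $D_E\sim-kK$. Intersecting with $-K$ gives $n=kd$, so $d=1$ or $d=n$.
The subspace $K^\perp\subset H^2(X,\Q)$ has dimension $9-d$ and no nonzero
invariant vector. So the characteristic polynomial of $\s$ on it is
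$(1+T+\dots+T^{n-1})^m$, where $9-d=m(n-1)$. Since $d\equiv1\pmod{n-1}$, it
follows that $n-1$ divides 8, and $n\in\{2,3,5\}$. The trace of $\s$ on
$K^\perp$ is $-m$, so $\chi(X^\s)=3-m$ by (S4).
\end{proof}

\subsection{Cases 5, 6, A1, A2 and A3}

Assume that $d\le3$, and take diagonal coordinates.

\begin{lem}\label{irrational}
The automorphism $\s$ fixes an irrational curve.
\end{lem}

\begin{proof}
Otherwise $X^\s$ is a disjoint union of points and copies of $\P^1$. By the
table, either $(n,d)=(3,3)$ and $X^\s$ is empty, or $(n,d)=(5,1)$ and $X^\s$
is a single point.

In the first case, the four eigenvalues are cube roots of unity, so two are
equal. Then a line of $\P^3$ is fixed, and it meets $X$. In the second case,
consider the invariant subsets $\{x=y=0\}$ and $\{x=z=0\}$ of $X$. Since
$\Phi$ contains $w^2$ and $z^3$, they are disjoint and each has one or two
points. As $n=5$, all these points are fixed. Both cases are thus
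impossible.
\end{proof}

By Proposition~\ref{reflection}, $\s$ is a reflection in a coordinate $t$,
of weight $a$ say. By Proposition~\ref{mirror}, $X^\s$ consists of $R$ and
finitely many points, and therefore
$$na\le N,\qquad a(a-1)d\ge-\chi(X^\s).$$
In each of the five cases these inequalities leave one value of $a$, shown
below. This value satisfies $2na>N$. Hence $\Phi=Gt^n-F$, where $F$ and
$G\ne0$ do not involve $t$, and $G$ has degree $N-na$. So $G$ is a constant,
except for $n=5$, where it is a multiple of the other coordinate of weight
one. After renaming and rescaling we obtain:
\begin{equation}\label{list}
\begin{array}{c|c|c|c|l|c|c}
(n,d)&N&a&t&\text{equation}&\text{genus of }R&\text{case}\\ \hline
(2,2)&4&2&w&w^2=F(x,y,z)&3&5\\
(2,1)&6&3&w&w^2=F(x,y,z)&4&6\\
(3,3)&3&1&x&x^3=F(y,z,w)&1&\mathrm{A1}\\
(3,1)&6&2&z&z^3=F(x,y,w)&2&\mathrm{A2}\\
(5,1)&6&1&y&xy^5=F(x,z,w)&1&\mathrm{A3}
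\end{array}
\end{equation}
In the first two rows, $w\mapsto-w$ is the involution of the double cover
given by $(x,y,z)$ and by $(x^2,xy,y^2,z)$ respectively. These are the
Geiser and Bertini involutions.

\subsection{Case A4}\label{quintic}

Let $d=5$. Then $X$ is the blowup of $\P^2$ at $p_1=(1,0,0)$, $p_2=(0,1,0)$,
$p_3=(0,0,1)$ and $p_4=(1,1,1)$. We recall the classical proof that
$\Aut(X)\cong S_5$.

Let $l$ be the class of a line and $e_i$ the exceptional classes. If
$c=bl-\sum b_ie_i$ satisfies $c^2=0$ and $K\cdot c=-2$, then
$(3b-2)^2\le4b^2$ by the Cauchy--Schwarz inequality. So $b=1$ or $2$, and
$c$ is one of $c_i=l-e_i$ ($i\le4$) and $c_5=2l-\sum e_i$. The group
$\Aut(X)$ permutes these five classes, which span $\Pic(X)\otimes\Q$. The
action is faithful, since an element of the kernel descends to a linear map
fixing every $p_i$. Linear maps give all permutations of $c_1,\dots,c_4$,
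and the quadratic involution $(yz,xz,xy)$ lifts to $X$ and gives the
transposition $(c_4\,c_5)$. Hence $\Aut(X)\cong S_5$.

The map $\tau_0$ is this quadratic involution followed by the linear map
$(y-z,\,y-x,\,y)$, which induces the cycle $(p_1\,p_2\,p_4\,p_3)$. So
$\tau_0$ lifts to a 5-cycle. All elements of order 5 of $S_5$ are conjugate,
so $(X,\s)$ is as in A4.

\subsection{Surfaces of both types A2 and A3}

On a surface as in A2, the automorphism preserves each member of $|-K|$,
acts on it with order 3, and fixes the base point $x=y=0$. So every smooth
member has $j$-invariant 0. If the surface is also as in A3, then by
completing the square and the cube we can write it as
$$xy^5+w^2+z^3+\alpha x^4z+\beta x^6=0 .$$
The member $y=0$ is smooth by Proposition~\ref{mirror}. Hence $\alpha=0$ and
$\beta\ne0$, and rescaling $x$ and $y$ gives $\beta=1$. Conversely, the
resulting equation is nonsingular and has both shapes. This proves
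Theorem~A. \qed

\section{Proofs of Theorems E and F}

\subsection{De Jonqui\`eres involutions}

For $f\in\C(u)^*$, let $\iota_f$ be the involution $(u,v)\mapsto(u,f(u)/v)$.
Let $\Delta_f\subset\P^1$ be the set of points where $f$ has odd order. Its
cardinality is even.

\begin{lem}\label{jonq}
Every involution in $\PGL_2(\C(u))\subset\Bir(\P^2)$ is conjugate to some
$\iota_f$. The conjugacy class of $\iota_f$ in $\Bir(\P^2)$ depends only on
$\Delta_f$ modulo $\PGL_2(\C)$. It contains a linear map if
$|\Delta_f|\le2$, and a de Jonqui\`eres involution of degree $g+2$ if
$|\Delta_f|=2g+2\ge4$.
\end{lem}

\begin{proof}
An involution is represented by a non-scalar matrix $M$ with scalar square,
and in a basis $(\xi,M\xi)$ it takes the form $\iota_f$. Rescaling $v$
multiplies $f$ by an arbitrary square, and $\Delta_f$ determines $f$ up to
squares. We may also change the coordinate $u$. This proves the first two
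claims.

If $\Delta_f$ is empty, take $f=1$; then $\iota_f$ changes the sign of
$(v-1)/(v+1)$. If $|\Delta_f|=2$, take $f=u$; then $\iota_f$ exchanges the
generators $v$ and $u/v$ of $\C(u,v)$. Otherwise, take for $f$ a polynomial
of degree $2g+2$ with simple roots, and factor it as $f=PQ$ with $\deg P=g$.
In terms of $s=v/P(u)$, the involution is
$$(u,s)\mapsto\Big(u,\frac{Q(u)}{P(u)\,s}\Big).$$
It preserves each line $u=\text{const}$ and fixes the irreducible curve
$P(u)s^2=Q(u)$, of degree $g+2$. Since $PQ$ has simple roots, the closure of
this curve in $\P^2$ has an ordinary point of multiplicity $g$ at the common
point of these lines, and is smooth elsewhere. This is Example~\ref{dJ}.
\end{proof}

\subsection{The constructions in the plane}\label{constructions}

Example~E4 was verified in \S\ref{quintic}. In Examples \ref{Ge}--E3, the
surface $X=\Bl_\Sigma\P^2$ has an equation as in the corresponding row of
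\eqref{list}; in the first two rows this is obtained by completing the
square. Let $\s$ be a reflection of order $n$ in $t$. We identify
$\Lambda_k$ with $|-kK|$ and take for $\G_x,\G_y,\G_z,\G_w$ the coordinate
curves. Then $W$ is given, row by row, by
\begin{gather*}
\langle x,y,z\rangle,\qquad \langle x^2,xy,y^2,z\rangle,\qquad
\langle y,z,w\rangle,\\
\langle x^3,x^2y,xy^2,y^3,w\rangle,\qquad
\langle x^5,y^5,x^3z,x^2w,zw\rangle .
\end{gather*}
For E1 this is checked below. In each list the monomials are invariant and
have no common zero on $X$. On the chart $x=1$ (for E1, the chart $y=1$),
their values determine the coordinates other than $t$, and the equation then
determines $t^n$. So the general fiber of the morphism defined by $W$ is an
orbit of $\s$, and $\langle\s\rangle$ is its Galois group. This is the
property required of $W$.

For E1, consider the nine inflectional tangents of the smooth cubic
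$F(y,z,w)=0$. Over each of them lies a plane section of $X$ of the form
$x^3=\ell^3$, with $\ell$ linear, which consists of three concurrent lines.
This accounts for all 27 lines of $X$. The nine tangents are not concurrent,
as the cubic has class 6. So the nine sections span $\langle y,z,w\rangle$.

Under the blowup map $X\to\P^2$, the three lines of a section have images of
degree at most 2 and of total degree 3. The degrees are thus $(0,1,2)$ or
$(1,1,1)$. The first type occurs once for each $p_i$; the line and the conic
then meet on the exceptional curve, so they are tangent at $p_i$. The
remaining three sections give triples of concurrent lines.

\subsection{Proof of Theorem E}

Let $\tau\in\Bir(\P^2)$ have prime order. Take a projective model of the
field $\C(\P^2)^\tau$, normalize it in $\C(\P^2)$, and pass to the minimal
resolution. Both operations are canonical, so $\tau$ becomes an
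automorphism. After finitely many equivariant contractions we reach a
minimal pair $(X,\s)$. Since $X$ is rational, Theorem~A applies.

In case 1 the map is linear. In case 4 it has the form
$(u,v)\mapsto(\phi(v),\phi^{-1}(u))$, so it exchanges $u$ and $\phi(v)$ and
is linear in these coordinates.

In case 2 we have $X\cong\F_r$. There are an invariant fiber and an
invariant section of square $-r$; for $r=0$, take an invariant fiber of the
second ruling. Their complement is an affine plane, on which
$$\s(u,v)=(\alpha u+\gamma,\ \beta v+P(u))$$
with $\alpha,\beta\in\C^*$ and $P$ a polynomial. By complete reducibility,
the invariant subspaces $\C\subset\C+\C u$ and $\C[u]\subset\C[u]+\C v$ have
invariant complements. So there are eigenfunctions $u+c$ and $v+Q(u)$, and
$\s$ is linear in these coordinates.

In case 3, contracting one component of each singular fiber gives some
$\F_r$. So $\s$ is an involution in $\PGL_2(\C(u))$, and Lemma~\ref{jonq}
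applies. Cases 5--A4 give Examples \ref{Ge}--E4 by \S\ref{constructions}.

It remains to tell the examples apart. The invariant $\NFC$ is empty for a
nontrivial linear map. It is also empty for $\tau_0$, which reads
$(x,y)\mapsto(1-y,\,1-y/x)$ on the chart $z=1$ and has only two fixed points
with $x\ne0$ there. For Example~\ref{dJ} it is the normalization of $C$, a
double cover of $\P^1$ of genus $g$. For the other examples it is the curve
$R$ of \eqref{list}, by Proposition~\ref{mirror}. In the first two rows
$K_R=-(a-1)K|_R$, and the sections $(x,y,z)$ and $(x^2,xy,y^2,z)$,
respectively, embed $R$; so $R$ is not hyperelliptic. Thus the order and
$\NFC$ give all the distinctions claimed. \qed

\begin{rmk}
Whether $\tau_0$ is linearizable was left open in~\cite{dF}. Beauville and
Blanc~\cite{BBl} proved that it is, as follows. A fixed point $q=(1-y,y,1)$,
with $y^2-3y+1=0$, lies on no line through two of the $p_i$. Hence the
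cubics through $p_1,\dots,p_4$ that are singular at $q$ form a homaloidal
net. On $X$ this net consists of the members of $|-K|$ singular at $q$, so
it is invariant. The birational map it defines conjugates $\tau_0$ to a
linear map.
\end{rmk}

\subsection{Proof of Theorem F}

By Lemma~\ref{jonq}, the conjugacy classes of de Jonqui\`eres involutions of
degree $g+2$ are those of the $\iota_f$ with $|\Delta_f|=2g+2$. The curve
$\NFC(\iota_f)$ is the double cover $v^2=f(u)$ branched over $\Delta_f$.
Every hyperelliptic or elliptic curve arises in this way, and it determines
$\Delta_f$ modulo $\PGL_2(\C)$. By the same lemma, it determines the
conjugacy class.

For the other five families we use \eqref{list}. In each row, the equation
of $X$ is nonsingular if and only if $F$ is. This is clear for $t^n=F$. In
the last row, one direction was seen in the proof of
Proposition~\ref{mirror}. Conversely, let $F$ be nonsingular, so that it
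contains $z^3$ and $w^2$. A critical point of $xy^5-F$ has $xy^4=0$. If
$y=0$, it is a critical point of $F$, hence the origin. If $x=0$, the
derivatives in $z$ and $w$ give $z=w=0$, and then the derivative in $x$
gives $y=0$.

So the fixed curves $R=\{F=0\}$ are given, row by row, by all nonsingular
$$
\begin{array}{l@{\qquad}l}
\text{quartics in }\P^2 & \text{(canonical curves of genus 3)},\\
\text{sextics in }\P(1,1,2) & \text{(canonical curves of genus 4 on a cone)},\\
\text{cubics in }\P^2 & \text{(plane models in genus 1)},\\
\text{sextics in }\P(1,1,3) & \text{(hyperelliptic equations in genus 2)},\\
\text{sextics in }\P(1,2,3) & \text{(Weierstrass equations in genus 1)}.
\end{array}
$$
These are the classical normal forms of the curves listed in Theorem~F (see
\cite[IV.4, IV.5 and Exercise IV.2.2]{Har}): each such curve has an equation
$F$ of the given kind, unique up to a graded change of the three variables
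and a constant factor. Existence shows that $\NFC$ is surjective. A change
of this kind, combined with a rescaling of $t$, gives an isomorphism of the
corresponding surfaces; for the last row, note that it can only rescale $x$.
This isomorphism commutes with $t\mapsto\lambda t$. Hence $\NFC$ is
injective. \qed

\end{document}
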